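# A Krull–Akizuki theorem for Mori domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabelli and Roitman proved that a domain is finitely stable and Mori if and only if it is stable and one-dimensional, and that all its overrings are then Mori and 2-$v$-generated. We strengthen this in three ways. First, every Mori domain with Prüfer integral closure has dimension at most one. Second, finite stability is the condition $\rho\le 2$ for a numerical invariant $\rho$, and the theorem extends to every finite value of $\rho$, with an optimal number of $v$-generators. Third, we classify the domains all of whose overrings are Mori. We also answer a question of Gabelli and Roitman in the negative.

## 1. Introduction

Throughout, $R$ is a domain that is not a field, with quotient field $K$ and integral closure $R'$. Local rings need not be Noetherian. An *overring* is a ring between $R$ and $K$, and $X:Y=\{z\in K: zY\subseteq X\}$.

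The domain $R$ is *Mori* if it satisfies the ascending chain condition on divisorial ideals. It is *$n$-$v$-generated* if every nonzero ideal $I$ contains an $n$-generated ideal $J$ with $R:I=R:J$. It is *(finitely) stable* if every nonzero (finitely generated) ideal $I$ is invertible over $I:I$. It has *finite character* if each nonzero element lies in only finitely many maximal ideals.

### Previous results

Gabelli and Picozza proved that stable Mori domains are one-dimensional [GP, Proposition 4.1]. The strongest result of this kind known to me is the following.

**Theorem** (Gabelli–Roitman [GR, Theorem 4.8]). *$R$ is finitely stable and Mori if and only if it is stable and one-dimensional. In that case $R'$ is Dedekind, and every overring is finitely stable, Mori and 2-$v$-generated.*

Bashir, Geroldinger and Reinhart [BGR] build on this theorem and show that "Mori" cannot be weakened to "bounded factorization". Olberding proved the following structure results.

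* **(O1)** $R$ is finitely stable if and only if $R'$ is Prüfer, $uw\in R+Ru+Rw$ for all $u,w\in R'$, and at most two maximal ideals of $R'$ lie over each maximal ideal of $R$ [O2, Corollary 5.11].
* **(O2)** $R$ is stable and one-dimensional if and only if it is finitely stable and $R'$ is Dedekind. (Combine (O1), [O3, Theorem 4.2] and [O1, Theorem 3.3].)
* **(O3)** The completion of a non-Noetherian one-dimensional local stable domain is a DVR modulo an ideal of square zero [O3].

By the Krull–Akizuki theorem, all overrings of a one-dimensional Noetherian domain are also Mori. Barucci and Dobbs [BD] found a necessary condition: if all overrings of $R$ are Mori, then $R'$ is Dedekind. I know of no earlier necessary and sufficient condition for arbitrary domains.

### New results

The first result shows that only one of the three conditions in (O1) is needed for one-dimensionality.

**Theorem A.** *Suppose $R'$ is Prüfer. Then $\dim R=1$ if and only if, for all nonzero $x,y\in R$, the chain $(yR:_Rx^j)_{j\ge1}$ stabilizes. In particular, a Mori domain with Prüfer integral closure is one-dimensional.*

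For an algebra $T$ over a ring $A$, let $\rho(T/A)$ be the supremum of the ranks of the matrices
$$\big(\lambda(a_ib_j)\big)_{i,j}.$$
Here $I=\sum Aa_i$ and $J=\sum Ab_j$ are finitely generated submodules of $T$, and $\lambda:IJ\to\Omega$ is an $A$-linear map to a field $\Omega$ that is an $A$-algebra. The rank in question is that of the induced bilinear form on $(I\otimes_A\Omega)\times(J\otimes_A\Omega)$. Put $\rho(R)=\rho(K/R)$.

**Theorem B.**

1. *$\rho(R)=1$ if and only if $R$ is Prüfer, and $\rho(R)\le2$ if and only if $R$ is finitely stable.*
2. *If $\rho(R)\le n$, where $2\le n<\infty$, the following are equivalent:*
   * (i) *$R$ is Mori;*
   * (ii) *$R'$ is Dedekind;*
   * (iii) *every overring of $R$ is Mori;*
   * (iv) *every overring of $R$ is $n$-$v$-generated.*

By (O2), the Gabelli–Roitman theorem is the case $n=2$. The number $n$ in (iv) is optimal for every $n$ (Example 7.1).

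Now let $(R,M)$ be local and one-dimensional, let $0\ne x\in M$, and put
$$A=\widehat R=\varprojlim R/x^jR,\qquad Q=A[1/x].$$
These rings do not depend on $x$. Call $R$ **admissible** if there is a ring decomposition
$$Q=Q_0\times K_1\times\dots\times K_s\qquad(s\ge0,\ Q_0\text{ possibly zero})$$
such that the images $A_0,\dots,A_s$ of $A$ in the factors satisfy:

* **(a)** $A_0$ has an ideal $N$ with $N^2=0$ and $A_0/N$ Noetherian.
* **(b)** For $i\ge1$, $K_i$ is a field, the integral closure $V_i$ of $A_i$ in $K_i$ is a DVR, and the maximal ideal $\mathfrak m_i$ of $V_i$, placed in the $i$-th factor of $Q$, is contained in $A$.

The ring $A_0/N$ is zero or Noetherian local of dimension at most one. Hence there is an integer $e$ such that all its ideals are $e$-generated [Sa, Chapter 3].

**Theorem C.** *Every overring of $R$ is Mori if and only if $R$ is one-dimensional of finite character and $R_M$ is admissible for every maximal ideal $M$. Every overring of an admissible local domain is $\max(2,2e+s)$-$v$-generated.*

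The domains in (O3) have $s=0$ and $e=1$, so the bound is again 2. We also obtain a structural form of the Gabelli–Roitman equivalence for all finite $\rho$.

**Corollary D.** *A local domain $R$ is Mori with $\rho(R)<\infty$ if and only if it is one-dimensional and $\widehat R$ is Noetherian modulo an ideal of square zero.*

### Standard facts

We use the following facts from [Ba]. A domain $S$ is Mori if and only if each nonzero fractional ideal $I$ contains a finitely generated $J$ with $S:I=S:J$. Localizations and finite-character intersections of Mori domains are Mori. A Prüfer Mori domain is Dedekind. A one-dimensional Mori domain has finite character (see also [GR, Lemma 3.11]).

We also use the Gilmer–Hoffmann criterion [GH]: $R'$ is Prüfer if and only if every element of $K$ is a root of a polynomial over $R$ whose coefficients generate $R$.

## 2. Proof of Theorem A

If $\dim R=1$, then $R/yR$ is zero-dimensional or zero. So the ideals $x^j(R/yR)$ stabilize, and so do their annihilators.

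For the converse we use the argument that $d$-sequences are analytically independent (cf. [Hu]). Suppose the chains stabilize and that there are primes $0\ne P\subsetneq M$. Choose $0\ne y\in P$ and $x\in M\setminus P$. Replacing $x$ by a power, we have $yR:_Rx=yR:_Rx^j$ for all $j\ge1$. These equalities and the Prüfer hypothesis survive localization, so we may assume $(R,M)$ is local.

Put $a=x^2$. Then $a\notin yR$, since $a\notin P$. Also $y\notin aR$: if $y=x^2r$, then $xr\in yR=x^2rR$, which makes $x$ a unit.

We claim that a relation $\sum_{i=0}^d c_ia^iy^{d-i}=0$ over $R$ has all $c_i\in M$. This is clear for $d=0$. For $d\ge1$ we have $c_da^d\in yR$, so $c_da=ry$ for some $r\in R$. By the previous paragraph, $c_d,r\in M$. Substituting and dividing by $y$ gives
$$(c_{d-1}+r)a^{d-1}+\sum_{i<d-1}c_ia^iy^{d-1-i}=0,$$
and the claim follows by induction. Thus $a/y$ violates the Gilmer–Hoffmann criterion, a contradiction.

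Finally, $yR:_Rx^j=R\cap yx^{-j}R$ is divisorial, so the chains stabilize in a Mori domain. ∎

A domain is a UMT-domain exactly when its localizations at maximal $t$-ideals have Prüfer integral closure [FGH]. So Theorem A also shows that **every Mori UMT-domain has $t$-dimension at most one**.

## 3. Ladders

The first lemma is well known (see [BGR, §2]).

**Lemma 3.1.** *If $(S,\mathfrak n)$ is a one-dimensional local Mori domain and $0\ne y\in S$, then $\mathfrak n^c\subseteq yS$ for some $c$. In particular, $S:\mathfrak n\ne S$.*

*Proof.* Choose a finitely generated $\mathfrak a\subseteq\mathfrak n$ with $S:\mathfrak a=S:\mathfrak n$. By induction, $S:\mathfrak a^j=S:\mathfrak n^j$ for all $j$. Some $\mathfrak a^c$ lies in $yS$, so $y^{-1}\in S:\mathfrak n^c$. If $S:\mathfrak n=S$, then $S:\mathfrak n^c=S$, which is false for $y\in\mathfrak n$. ∎

Let $W$ be an additive subgroup of a ring $T$. A **$W$-ladder** is a finite or infinite sequence of pairs $(a_i,b_i)$ of elements of $T$ such that
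$$a_ib_j\in W\ \ (i<j),\qquad a_ib_i\notin W.$$
It is **diagonal** if also $a_ib_j\in W$ for $i>j$. Part (1) below is a form of the annihilator criterion for Mori domains used in [Ro].

**Lemma 3.2.** *Let $S\neq K$ be a domain with quotient field $K$.*

1. *$S$ is not Mori if and only if there is an infinite $S$-ladder in $K$ with all $a_i\in S$. The ladder can be chosen so that $yb_j\in S$ for all $j$, for a fixed nonzero $y\in S$.*
2. *If $S$ is Mori but not $n$-$v$-generated, there is a diagonal $S$-ladder of length $n+1$.*
3. *Let $(S,\mathfrak n)$ be local. The even-indexed terms of an $S$-ladder form an $\mathfrak n$-ladder. A diagonal $S$-ladder of length at least 3 is a diagonal $\mathfrak n$-ladder.*

*Proof.* (1) $S$ is not Mori exactly when there are nonzero $a_i\in S$ such that the modules $S:(a_1,\dots,a_j)$ strictly decrease. The $b_j$ witness the strict inclusions. For the last assertion, take $y=a_1$ and discard the first pair.

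(2) Take an ideal $I$ for which $n$ elements do not suffice. Choose $a_1,\dots,a_m\in I$ with $S:I=S:(a_1,\dots,a_m)$ and $m$ minimal. Minimality gives $b_j$ with $a_ib_j\in S$ exactly when $i\ne j$.

(3) Suppose $a_ib_j$ is a unit of $S$ and $a_ib_l,\,a_lb_j\in S$. Then $a_lb_l=(a_ib_l)(a_lb_j)/(a_ib_j)\in S$, which is impossible. Apply this with $i<l<j$ for the first assertion, and with $l\ne i,j$ for the second. ∎

**Lemma 3.3.** *Let $(A,\mathfrak m)$ be local, let $\rho(T/A)\le n<\infty$, and let $W\subseteq T$ be an $A$-submodule. Suppose a $W$-ladder satisfies $\mathfrak m^ca_ib_j\subseteq W$ for a fixed $c\geq1$ and all $i,j$. Then the ladder is finite. If it is diagonal, its length is at most $n$.*

*Proof.* Put $W_1=\{t\in T:\mathfrak mt\subseteq W\}$. First let $c=1$. Embed the $A/\mathfrak m$-vector space $W_1/W$ linearly in an extension field $\Omega$ of $A/\mathfrak m$. The images of the $a_ib_j$ form a triangular matrix with nonzero diagonal, so the length is at most $n$.

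For a diagonal ladder, multiply each $b_j$ by an element of $A$ so that $a_jb_j\in W_1\setminus W$. This reduces to the case $c=1$.

We prove finiteness by induction on $c$, for all $W$ simultaneously. Suppose the ladder is infinite. By Ramsey's theorem we may assume that the truth of $a_ib_i\in W_1$ does not depend on $i$, and that the truth of $a_ib_j\in W_1$ does not depend on the pair $i>j$. There are three cases.

* If $a_ib_i\notin W_1$, then $(a_i,b_i)$ is a $W_1$-ladder.
* If $a_ib_i\in W_1$ but $a_ib_j\notin W_1$ for $i>j$, then $(a_{i+1},b_i)$ is a $W_1$-ladder.
* Otherwise all $a_ib_j$ lie in $W_1$.

Since $\mathfrak m^{c-1}a_ib_j\subseteq W_1$, the first two cases contradict the induction hypothesis. The third contradicts the case $c=1$. ∎

**Lemma 3.4.** *Suppose $T$ has an ideal $N$ with $N^2=0$, and every finitely generated $A$-submodule of $T/N$ is $e$-generated. Then $\rho(T/A)\le2e$.*

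*Proof.* The images of $(I\cap N)\otimes\Omega$ in $I\otimes\Omega$ and of $(J\cap N)\otimes\Omega$ in $J\otimes\Omega$ have codimension at most $e$. They are orthogonal for the bilinear form. ∎

Part (2) of the next lemma is [GR, Proposition 3.9] when $n=2$.

**Lemma 3.5.** *Let $R$ be one-dimensional of finite character.*

1. *If all overrings of all $R_M$ are Mori, then all overrings of $R$ are Mori.*
2. *If $n\ge2$ and every $R_M$ is $n$-$v$-generated, then so is $R$.*

*Proof.* (1) An overring $S$ is the finite-character intersection of the rings $SR_M$.

(2) Let $I$ be a nonzero proper ideal. For each of the finitely many maximal ideals $M\supseteq I$, choose an $n$-generated ideal $J(M)\subseteq I_M$ with $R_M:J(M)=R_M:I_M$. Let $J$ be the intersection of the $M$-primary ideals $R\cap J(M)$. Then $J_M=J(M)$ for $M\supseteq I$, and $J_M=R_M$ otherwise. Hence $J\subseteq I$ and $R:J=R:I$.

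By the Chinese remainder theorem, choose $a_1\in J$ that is nonzero in $J/MJ$ for each $M\supseteq I$. Then choose $a_2,\dots,a_n\in J$ so that $a_1,\dots,a_n$ span $J/MJ$ for each of the finitely many $M$ containing $a_1$. This is possible because $n\geq 2$ and $\dim J/MJ=1$ when $M\not\supseteq I$. By Nakayama's lemma the $a_i$ generate $J$ locally, hence globally. ∎

## 4. Proof of Theorem B

Restricting $\lambda$ shows that $\rho(S)\le\rho(R)$ for every overring $S$. Localizing $\lambda$ at a maximal ideal containing $\ker(R\to\Omega)$ then shows that $\rho(R)=\sup_M\rho(R_M)$.

**Lemma 4.1.** *Let $(R,M,k)$ be local with $\rho(R)\le n<\infty$, and let $\mathfrak J$ be the Jacobson radical of $R'$.*

1. *$R'$ is Prüfer.*
2. *Let $E$ be a module-finite overring, and let $\mathfrak r$ be the radical of $\Lambda=E/ME$. Then $\mathfrak r^n=0$ and $\dim_k\Lambda/\mathfrak r\le n$. The inequality is strict if $\mathfrak r\ne0$.*
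3. *$(R\cap x\mathfrak J)^n\subseteq xR$ for every nonzero $x\in R$.*

*Proof.* (1) Otherwise some $z\in K$ is not a root of any polynomial over $R$ having a unit coefficient. Let $I=\sum_{i=0}^nRz^i$. Then $1,z,\dots,z^{2n}$ is a basis of $I^2/MI^2$. If $\lambda$ is the coefficient of $z^n$, the matrix $(\lambda(z^iz^j))_{0\le i,j\le n}$ has rank $n+1$, a contradiction.

(2) For a linear form $\lambda:\Lambda\to k$, the kernel $H_\lambda$ of the bilinear form $\lambda(ab)$ is the largest ideal contained in $\ker\lambda$. It has codimension at most $n$, so it contains $\mathfrak r^n$. As $\lambda$ is arbitrary, $\mathfrak r^n=0$.

Now choose $\lambda$ to be nonzero on each local factor of $\Lambda$, and nonzero on $\mathfrak r$ if $\mathfrak r\ne0$. Then $H_\lambda\subseteq\mathfrak r$, with strict inclusion if $\mathfrak r\neq0$.

(3) Let $U\subseteq\mathfrak J$ be a finitely generated $R$-module with $xU\subseteq R$, and put $E=R[U]$. The image of $U$ in $\Lambda$ lies in $\mathfrak r$. By (2) and Nakayama's lemma, $E=\sum_{j=0}^{n-1}U^j$. Hence $x^{n-1}E\subseteq R$, and $(xU)^n\subseteq x^nE\subseteq xR$. ∎

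**Proof of B(1).** The properties are local, so let $(R,M,k)$ be local. If $R$ is Prüfer, its finitely generated ideals are principal, so $\rho(R)=1$. If $\rho(R)=1$, Lemma 4.1(2) gives $E=R$ for every module-finite overring $E$. So $R=R'$, which is Prüfer.

Suppose $\rho(R)\le2$. By Lemma 4.1, $R'$ is Prüfer and has at most two maximal ideals. Let $u,w\in R'$ and $E=R[u,w]$. Lemma 4.1(2) gives
$$\dim_k\Lambda\le2,\quad\text{or}\quad \Lambda=k\oplus\mathfrak r\ \text{ with }\ \mathfrak r^2=0.\tag{4.1}$$
In either case every subspace containing 1 is a subalgebra, so $1,u,w$ span $\Lambda$. Thus $E=R+Ru+Rw$, and $R$ is finitely stable by (O1).

Conversely, let $R$ be finitely stable, and let $\lambda:IJ\to\Omega$ be given with $I,J\neq0$. If $R\to\Omega$ is injective, then $\lambda$ is multiplication by a scalar and the rank is at most 1. Otherwise localize at its kernel, so that $M\Omega=0$.

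The rings $I:I$ and $J:J$ lie in $R'$, so they are semilocal by (O1). Hence $I$ and $J$ are principal over them. After rescaling, $I$ and $J$ are subrings of the module-finite overring $E=IJ$.

By (O1), $\Lambda=E/ME$ has at most two maximal ideals, and each subspace containing 1 is a subalgebra. Handelman's classification ([Ha, Lemma 5]; see [O3, §2.3]) says that such an algebra satisfies (4.1). The form $\lambda(ab)$ on $\Lambda\otimes_k\Omega$ therefore has rank at most 2. ∎

**Proof of B(2).** By Lemma 4.1(1), $R'$ is Prüfer. Consider the condition

> (P) $R$ is one-dimensional of finite character, and for each maximal ideal $M$, every nonzero ideal of $R_M$ contains a power of $MR_M$.

(i)⇒(P). This follows from Theorem A and Lemma 3.1.

(ii)⇒(P). Dimension one and finite character descend from $R'$. If $R$ is local and $0\neq x\in R$, then $R'$ is a semilocal PID, so $M^c\subseteq x\mathfrak J$ for some $c$. Lemma 4.1(3) gives $M^{cn}\subseteq xR$.

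(P)⇒(iii). By Lemma 3.5 we may assume $R$ is local. A non-Mori overring $S$ has an infinite ladder with all $ya_ib_j\in S$, where we may take $0\ne y\in R$. Then $M^ca_ib_j\subseteq S$ for a fixed $c$, contradicting Lemma 3.3.

(iii)⇒(ii). $R'$ is Prüfer and Mori.

(iii)⇒(iv). An overring $S\ne K$ is Mori with $\rho(S)\le n$, so it satisfies (P). Its localizations are $n$-$v$-generated by Lemmas 3.2(2) and 3.3. Now apply Lemma 3.5(2).

(iv)⇒(i) is immediate. ∎

## 5. Theorem C: sufficiency

Let $(R,M,k)$ be one-dimensional and local, with $x,A,Q$ as in the introduction. Then $K=R[1/x]$. The ring $A$ is $x$-adically complete and local, with maximal ideal $MA$. The element $x$ is a nonzerodivisor of $A$, and $A/x^jA=R/x^jR$ (see [O3, §2.2]).

Give $Q$ the topology in which the $x^jA$ form a basis of neighbourhoods of 0. Since $K/x^jR=Q/x^jA$, the maps
$$X\mapsto\widehat X:=XA,\qquad Y\mapsto Y\cap K$$
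are inverse bijections between the nonzero $R$-submodules of $K$ and the open $A$-submodules of $Q$. They preserve inclusions, products and quotient modules. Overrings of $R$ correspond to rings between $A$ and $Q$.

By Lemma 3.5(1), it suffices to treat an admissible local domain $R$. Put $B=A_0/N$ and $n=\max(2,2e+s)$.

**Step 1: the factor $Q_0$.** Since $B$ is Noetherian, $M^cA_0\subseteq xA_0+N$ for some $c$. A finitely generated submodule of $Q_0/NQ_0=B[1/x]$ is, up to a power of $x$, the image of an ideal of $B$. Using $N^2=0$ and Lemma 3.4, we get
$$M^{2c}A_0\subseteq xA_0,\qquad\rho(Q_0/A)\le2e.\tag{5.1}$$

**Step 2: every overring $S\ne K$ is one-dimensional and semilocal.** The nonzero primes of $S$ contain $x$, so they correspond to the primes of $\widehat S$ containing $x$.

As $B[1/x]$ is Artinian, $Q$ has finitely many primes $\mathfrak p$, all maximal. Their intersection is nil, so every prime of $\widehat S$ contains some $\mathfrak p\cap\widehat S$. The image of $A$ in $Q/\mathfrak p$ has quotient field $Q/\mathfrak p$. Its integral closure is a semilocal PID, by (b) or by the Krull–Akizuki theorem. Hence the image of $\widehat S$ in $Q/\mathfrak p$ has finitely many nonzero primes, all maximal. This proves the assertion.

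By Step 2 and Lemma 3.5(2), it remains to show that each local overring $(S,\mathfrak n)$ with $S\ne K$ is Mori and $n$-$v$-generated.

**Step 3: $\widehat{\mathfrak n}$ is a product.** Let $W_l$ be the projection of $\widehat{\mathfrak n}$ to the $l$-th factor. For $l\ge1$, $\mathfrak m_l$ is a proper ideal of $A$, so $\mathfrak m_l\subseteq MA\subseteq\widehat{\mathfrak n}$.

If the projection of $\widehat S$ is not contained in $V_l$, then $K_l=\mathfrak m_l\widehat S\subseteq\widehat{\mathfrak n}$. If it is contained in $V_l$, then $W_l=\mathfrak m_l$, because every element of $\widehat{\mathfrak n}$ has a power in $x\widehat S$. In both cases $W_l\subseteq\widehat{\mathfrak n}$. Therefore
$$\widehat{\mathfrak n}=W_0\times W_1\times\dots\times W_s.$$

**Step 4: counting.** Given an $\mathfrak n$-ladder in $K$, assign to each index $i$ a class $l\in\{0,\dots,s\}$ such that the projection of $a_ib_i$ is not in $W_l$. The terms of class $l$ project to a $W_l$-ladder.

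If a class $l\ge1$ is nonempty, then $W_l=\mathfrak m_l$ and $\widehat S$ projects into $V_l$. Let $v$ be the valuation of $V_l$. For $i<j$ in this class we have $v(a_ib_j)>0\ge v(a_jb_j)$, so
$$v(a_i)>v(a_j).\tag{5.2}$$

Suppose $S$ is not Mori. Lemma 3.2 gives an infinite $\mathfrak n$-ladder with $a_i\in S$ and $x^da_ib_j\in\mathfrak n$ for a fixed $d$. Class 0 is finite by (5.1) and Lemma 3.3. The other classes are finite by (5.2), since $v(a_i)\ge0$. This is a contradiction.

Suppose $S$ is not $n$-$v$-generated. Lemma 3.2 gives a diagonal $\mathfrak n$-ladder of length $n+1$. Class 0 has at most $2e$ members, by (5.1) and Lemma 3.3. Every other class has at most one member, since (5.2) would hold in both orders. Thus $n+1\le2e+s$, a contradiction. ∎

## 6. Theorem C: necessity

Assume that every overring of $R$ is Mori. By [BD], $R'$ is Dedekind. So $R$ has finite character, and all its overrings other than $K$ are one-dimensional. We may assume $(R,M,k)$ is local, and we must show that it is admissible. Let $\mathfrak J$ be the Jacobson radical of the semilocal PID $R'$.

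### 6.1. Overrings maximal without a given element

**Lemma 6.1.** *Let $w\in\mathfrak J$, and let $S$ be maximal among the overrings not containing $w$. Then $S/xS$ has finite length over $R$.*

*Proof.* As $S$ is the intersection of its localizations, maximality makes it local. Let $\mathfrak n$ be its maximal ideal and $L=S/\mathfrak n$. Since $w\notin S$, the ring $S$ is not a DVR, so $\mathfrak n$ is not invertible. Hence $E=S:\mathfrak n$ equals the ring $\mathfrak n:\mathfrak n$. By Lemma 3.1, $E\ne S$, so $w\in E$.

*The algebra $\bar E=E/\mathfrak n$.* This $L$-algebra is zero-dimensional. Every maximal ideal of $E'$ contains $\mathfrak J$, so the nonzero element $\bar w\in \bar E$ is nilpotent. By maximality of $S$, every $L$-subalgebra of $\bar E$ other than $L$ contains $\bar w$.

Apply this to $L+Lz$. If $z\ne0$ and $z^2=0$, we get $\bar w\in Lz$. Hence $\bar w^2=0$, and the elements of square zero form the line $L\bar w$. If $z$ were a nontrivial idempotent, $L+Lz$ would be reduced, which is impossible. So $\bar E$ is local. Every maximal ideal of $E$ contains $\mathfrak n$, so $E$ is local too. Let $\mathfrak q$ be its maximal ideal.

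*Finite length over $S$.* Let $X$ be a module, $\mathfrak a$ an ideal, and $X_j$ the submodule killed by $\mathfrak a^j$. Suppose $X_1$ is the common kernel of finitely many $q_1,\dots,q_r\in\mathfrak a$. Then $z\mapsto(q_iz)_i$ embeds $X_{j+1}/X_1$ in $X_j^{\oplus r}$. So if $X_1$ has finite length, every $X_j$ does. We use this twice, with lengths taken over $S$.

First take $X=\bar E$ and $\mathfrak a=\mathfrak q$. As $S$ is Mori and $\mathfrak q$ is a fractional ideal of $S$, there are $q_i\in\mathfrak q$ with $S:\mathfrak q=S:\sum Sq_i$. If $z\in E$ and all $zq_i\in\mathfrak n$, then $z\mathfrak q\subseteq S\cap\mathfrak q=\mathfrak n$. So $X_1$ is the common kernel of the $q_i$. Since $\mathfrak q\ne\mathfrak n$, we have $X_1\subseteq\mathfrak q/\mathfrak n$. Thus $X_1^2=0$ and $X_1\subseteq L\bar w$. Lemma 3.1, applied to $E$, gives $\bar E=X_c$ for some $c$. Hence $\bar E$ has finite length.

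Next take $X=K/S$ and $\mathfrak a=\mathfrak n$. The Mori property again supplies the $q_i$, and $X_1=E/S$ has finite length. By Lemma 3.1, $x^{-1}S/S$ lies in some $X_c$. So $S/xS$ has finite length over $S$.

*The residue degree.* It remains to show that $[L:k]<\infty$. Suppose $\alpha_1,\alpha_2,\dots\in L$ are linearly independent over $k$, and fix a nonzero $k$-linear map $\lambda:L\to k$. The forms $\beta\mapsto\lambda(\alpha_i\beta)$ are linearly independent. So there are $\beta_j\in L$ with $\lambda(\alpha_i\beta_j)=\delta_{ij}$ for $i\le j$. Lift $\alpha_i,\beta_j$ to $a_i,b_j\in S$.

Let $T\subseteq E$ be the preimage of the subring $k+(\ker\lambda)\bar w$ of $\bar E$. Then $T$ is an overring of $R$, and $(xa_i,\ b_iw/x)$ is an infinite $T$-ladder with $xa_i\in\mathfrak n\subseteq T$. By Lemma 3.2, $T$ is not Mori, a contradiction. ∎

### 6.2. A separation lemma

If $\operatorname{char}K=0$ and $\operatorname{char}k=p>0$, choose $x=p$. By Lemma 3.1, $A$ is complete in its $MA$-adic topology. Cohen's coefficient ring theorems do not require a Noetherian hypothesis [Ma, Theorems 28.3, 29.1, 29.2]. They give a complete DVR $O\subseteq A$ with uniformizer $x$ and the same residue field $k$ as $A$. In equal characteristic, $O=k[[x]]$.

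Put $F=O[1/x]$. Then $Q$ is a Banach space over $F$ with unit ball $A$. Lifts of a $k$-basis of $A/xA$ form an orthonormal basis, so continuous linear forms separate the points of $Q$.

Call an ideal of $Q$, or of a direct factor of $Q$, **cofinite** in that ring if it is closed and has finite $F$-codimension there. We use two standard facts.

* **(F1)** An $x$-adically separated $O$-module $X$ with $\dim_kX/xX<\infty$ is finitely generated [Ma, Theorem 8.4]. Consequently, if $X$ is an open $A$-submodule of $Q$, or of a direct factor, and $\dim_kX/xX<\infty$, then $\bigcap_jx^jX$ is a cofinite ideal of that ring.
* **(F2)** An $O$-submodule $X$ of an $r$-dimensional $F$-space satisfies $\dim_kX/xX\le r$.

**Lemma 6.2.** *Let $T$ be a ring with $A\subseteq T\subseteq Q$, and let $w\in\widehat{\mathfrak J}\setminus T$. Then $w\notin T+I$ for some cofinite ideal $I$ of $Q$.*

*Proof.* Since $\widehat{\mathfrak J}=\mathfrak J+xA$, we may assume $w\in\mathfrak J$. By Zorn's lemma, enlarge $T\cap K$ to an overring $S$ that is maximal without $w$. By Lemma 6.1 and (F1), $I=\bigcap_jx^j\widehat S$ is cofinite. Finally, $T+I\subseteq\widehat S$ and $w\notin\widehat S$. ∎

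### 6.3. The factors $K_i$

Let $D_1,\dots,D_t$ be the localizations of $R'$ at its maximal ideals. Number them so that the residue field of $D_i$ has infinite degree over $k$ exactly when $i\le s$.

The ring $C=R'A$ is integral over the $x$-adically complete ring $A$, so $(C,xC)$ is a henselian pair. The idempotents of $C/xC=\prod D_i/xD_i$ therefore lift to orthogonal idempotents $\epsilon_1,\dots,\epsilon_t\in C$ with sum 1. For all $j$ we have $\epsilon_iC/x^j\epsilon_iC=D_i/x^jD_i$.

Fix $i\le s$. We claim that every cofinite ideal $I$ of $Q$ contains $\epsilon_i$. Let $\bar A\subseteq\bar C$ be the images of $A$ and $C$ in $\epsilon_iQ/\epsilon_iI$. By (F2), $\bar C/x\bar C$ is finite-dimensional over $k$. It is a quotient of $D_i/xD_i$, whose nonzero quotients are infinite-dimensional, so it is zero. Thus $x$ is a unit in $\bar C$, and by integrality also in $\bar A$. Since $\bar A$ is a quotient of the local ring $A$ and $x\in MA$, this forces $\bar A=0$. The claim follows.

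Lemma 6.2 with $T=A$ now gives $\epsilon_i\widehat{\mathfrak J}\subseteq A$. In particular $x\epsilon_iC\subseteq A$, so the topology induced on the closed set $\epsilon_iC$ is the $x$-adic one. Hence $V_i:=\epsilon_iC$ is the completion of the DVR $D_i$. It is integral over $\epsilon_iA$, its quotient field is $K_i:=\epsilon_iQ$, and its maximal ideal is $\epsilon_i\widehat{\mathfrak J}\subseteq A$. This proves (b).

### 6.4. The factor $Q_0$

Put $\epsilon=\sum_{i>s}\epsilon_i$ and $Q_0=\epsilon Q$. From now on, "cofinite" refers to ideals of $Q_0$. A cofinite ideal of $Q$ meets $Q_0$ in such an ideal. By (F1),
$$N_0=\bigcap_jx^j\epsilon C$$
is cofinite. Note that $N_0\subseteq xC\subseteq\widehat{\mathfrak J}$.

**Lemma 6.3.** *Some cofinite ideal $P\subseteq N_0$ is nilpotent.*

*Proof.* Suppose not. Starting from $T_0=A$ and $I_0=N_0$, we construct module-finite $A$-algebras $T_n$ and cofinite ideals $I_n\subseteq I_{n-1}$ such that, for $n\geq1$,
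$$T_{n-1}\subseteq T_n\subseteq T_{n-1}+I_{n-1},\qquad (T_n\cap N_0)^n\not\subseteq xT_n+I_n.\tag{6.1}$$

Choose a finitely generated $T_{n-1}$-submodule $U\subseteq I_{n-1}$ with $U^n\ne0$. For $m\ge0$, the ring $B_m=T_{n-1}[x^{-m}U]$ lies in $C$, so it is module-finite over $A$.

If $(x^{-m}U)^n\subseteq xB_m$, then Nakayama's lemma gives
$$B_m=\sum_{j=0}^{n-1}x^{-mj}U^j\subseteq x^{-m(n-1)}B_0,$$
where $U^0=T_{n-1}$. It follows that $U^n\subseteq x^{mn}B_m\subseteq x^mB_0$. This cannot hold for all $m$, because $B_0\subseteq x^{-d}A$ for some $d$.

So there are $m$ and $z\in(x^{-m}U)^n\setminus xB_m$. Put $T_n=B_m$. Lemma 6.2, applied to $z/x\in N_0$, gives a cofinite $I_n\subseteq I_{n-1}$ with $z\notin xT_n+I_n$. This proves (6.1).

Let $T=\bigcup T_n$. Since $T\subseteq T_n+I_n$, we have $(T\cap N_0)^n\not\subseteq xT$ for every $n$.

On the other hand, $T\subseteq A+\widehat{\mathfrak J}$. So $S=T\cap K$ lies in $R+\mathfrak J$, and it is local with maximal ideal $\mathfrak n=S\cap\mathfrak J$. Lemma 3.1 gives $\widehat{\mathfrak n}^{\,c}\subseteq xT$ for some $c$. As $\widehat{\mathfrak n}=T\cap\widehat{\mathfrak J}\supseteq T\cap N_0$, this is a contradiction. ∎

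**Lemma 6.4.** *For every continuous linear form $\lambda:Q_0\to F$, the closed ideal $H_\lambda=\{a\in Q_0:\lambda(aQ_0)=0\}$ is cofinite.*

*Proof.* Write $H=H_\lambda$ and take $P$ from Lemma 6.3. Let $a\in P\setminus H$. Since $H$ is closed, $x^{-j}a\notin A+H$ for some $j$. Also $x^{-j}a\in P\subseteq\widehat{\mathfrak J}$. By Lemma 6.2 with $T=A+H$, there is a cofinite ideal $I$ with $a\notin H+I$.

Put $Z=\{a\in P:aP\subseteq H\}$. As $I$ runs over the cofinite ideals, the subspaces $Z\cap(H+I)$ form a downward directed family. By the previous paragraph, their intersection is $Z\cap H$.

The map $a\mapsto\lambda(a\,\cdot)$ embeds $Z/(Z\cap H)$ in the finite-dimensional dual of $Q_0/P$. Hence $Z\cap(H+I)=Z\cap H$ for some cofinite $I\subseteq P$.

If $I\not\subseteq H$, take the largest $j\ge0$ with $IP^j\not\subseteq H$. Then $IP^j\subseteq Z\cap I\subseteq H$, which is absurd. So $I\subseteq H$. ∎

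**Lemma 6.5.** *Some cofinite ideal $H$ satisfies $H^2=0$.*

*Proof.* Let $r(\lambda)=\operatorname{codim}H_\lambda$, the rank of the bilinear form $\lambda(ab)$. The sets $\{\lambda:r(\lambda)\le m\}$ are closed in the Banach dual of $Q_0$, since they are defined by the vanishing of minors. They cover the dual by Lemma 6.4. By Baire's theorem, one of them has an interior point. Since rank is subadditive and invariant under nonzero scalars, $r$ is bounded.

We finish with the maximal-rank argument of Flanders [Fl]. Choose $\lambda$ of maximal rank $r$, and put $H=H_\lambda$. Let $u_1,\dots,u_r$ lift a basis of $Q_0/H$, so that $G=(\lambda(u_iu_j))$ is invertible.

Let $a,b\in H$ and let $\mu$ be any continuous linear form. For every $\tau\in F$, the matrix of $\lambda+\tau\mu$ on $(u_1,\dots,u_r,a)\times(u_1,\dots,u_r,b)$ is singular. The coefficient of $\tau$ in its determinant is $\mu(ab)\det G$. As $F$ is infinite, $\mu(ab)=0$. This holds for all $\mu$, so $ab=0$. ∎

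Put $A_0=\epsilon A$ and $N=A_0\cap H$, so that $N^2=0$. The sets $x^jA_0$ form a basis of neighbourhoods of 0 in $Q_0$, and $H$ is closed. Hence $A_0/N$ is $x$-adically separated. It embeds in the finite-dimensional space $Q_0/H$, so it is a finite $O$-module by (F2) and (F1). Thus it is Noetherian. This proves (a) and completes the proof of Theorem C. ∎

**Proof of Corollary D.** Suppose $R$ is Mori and $\rho(R)<\infty$. By Theorem B, all its overrings are Mori. By Lemma 4.1(2), the residue fields of $R'$ have finite degree over $k$. So $s=0$ in §6.3, and $A=A_0$ is Noetherian modulo an ideal of square zero.

Conversely, suppose $R$ is admissible with $s=0$. It is Mori by Theorem C. Let $\lambda:IJ\to\Omega$ be given. If $R\to\Omega$ is injective, the rank is at most 1. Otherwise $\lambda$ factors through $IJ/MIJ=\widehat I\widehat J/M\widehat I\widehat J$, and the rank is at most $2e$ by (5.1). So $\rho(R)\le2e$. ∎

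## 7. Examples

**Example 7.1 (the bound in Theorem B is optimal).** Let $R=k[[t^n,t^{n+1}]]$ with $n\geq2$. All ideals are $n$-generated, so $\rho(R)\le n$. As $R$ is Gorenstein, all nonzero ideals are divisorial. The ideal $t^{n(n-1)}k[[t]]$ needs $n$ generators, so $R$ is not $(n-1)$-$v$-generated.

**Example 7.2 (finite $\rho$, but neither Noetherian nor stable).** We use derivations, following [FR] and Olberding (see [O3, §2]). Let $e\ge2$, $F=\mathbb Q((t))$ and $B=\mathbb Q[[t^e,t^{e+1}]]$. Choose $z_1,z_2,\dots\in F$ algebraically independent over $\mathbb Q(t)$. Put $K=\mathbb Q(t,z_1,z_2,\dots)$ and
$$R=\{f\in K\cap B:\ \partial f/\partial z_i\in B\text{ for all }i\}.$$

Let $X$ be the Banach space of null sequences in $F$, and let $N$ consist of those with entries in $B$. The map $f\mapsto(f,(\partial f/\partial z_i)_i)$ embeds $K$ in the ring $F\oplus X$ with $X^2=0$. The closure of the image is an $F$-subspace containing $F$ and all unit vectors of $X$, so the image is dense.

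Put $A=B\oplus N$ and $x=t^e$. Then $R=K\cap A$ is local, $R[1/x]=K$, and $R/x^jR=A/x^jA$. So $R$ is one-dimensional with completion $A$. By Theorem C and the proof of Corollary D, all its overrings are Mori and $\rho(R)\le2e$. It is not Noetherian, since $A/xA$ has infinite length. It is not stable, by (O3).

**Example 7.3 (in Theorem A, $R'$ need not be Dedekind).** Let $\Gamma$ be the additive monoid of rationals $q\ge0$ with $2^{\lfloor q\rfloor}q\in\mathbb Z$. Let $R$ be the localization of $k[t^q:q\in\Gamma]$ at its monomial maximal ideal. Then $R'$ is a valuation domain with value group $\mathbb Z[1/2]$.

Fix an integer $c\ge1$. If $q,q'\in\Gamma$ and $q,q'\ge c$, then $q+q'-c\ge\max(q,q')$, so $q+q'-c\in\Gamma$. Hence the $t^q$ with $q\ge c$ span an ideal of square zero in $R/t^cR$. This ideal has finite codimension over $k$.

By Lemmas 3.4 and 3.3, applied over $k$, the ring $R/t^cR$ has no infinite $0$-ladder. Every nonzero element of $R$ divides a power of $t$, so $R$ is Mori by Lemma 3.2(1).

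In particular, the complete integral closure of a one-dimensional Mori domain need not be Krull, contrary to a statement in the abstract of [Ge].

**Example 7.4 (the Barucci–Dobbs condition is not sufficient, even for Mori domains).** Let $L/k$ be an algebraic extension of infinite degree, and put $R=k+t^2L[[t]]$. In a $t^2L[[t]]$-ladder, the orders of the $a_i$ strictly decrease. So $R$ is Mori by Lemma 3.2, and $R'=L[[t]]$ is a DVR.

Here $A=R$, and $Q=L((t))$ is a field. Condition (a) fails for $Q_0=Q$, because $R$ is a non-Noetherian domain. Condition (b) fails for $K_1=Q$, because $t\notin R$. So $R$ has a non-Mori overring.

Finally, [GR, Question 4.9] asks whether the divisorial ideals $I$ of a 2-$v$-generated domain are $v$-stable, meaning that $(I(I:I^2))_v=I:I$. It also asks whether they are stable when the domain is one-dimensional. Both answers are negative.

**Proposition 7.5.** *Let $\alpha=\sqrt[4]2$, $V=\mathbb Q(\alpha)[[t]]$ and $W=\mathbb Q+\mathbb Q\alpha$. The one-dimensional Noetherian local domain $R=\mathbb Q+Wt+t^2V$ is 2-$v$-generated, but its divisorial maximal ideal $M$ is not $v$-stable.*

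*Proof.* Scale a nonprincipal ideal $I$ so that $R\subsetneq I\subseteq V$, and let $U$ be its space of constant terms. Since $I$ is not invertible,
$$R:I=M:I=(W:U)t+t^2V,$$
where $W:U$ is computed in $\mathbb Q(\alpha)$. The same formula applies to $R+Rf$ for $f\in I\setminus R$, since the only principal fractional ideal between $R$ and $V$ is $R$.

If $\dim U\le2$, choose $f$ so that $R+Rf$ has the same space $U$. If $\dim U\ge3$, then $W:U=0$. It then suffices to choose $f$ whose constant term is not a quotient of two elements of $W$.

To find such a term, let $1,u_1,u_2\in U$ be linearly independent, and suppose $u_1$, $u_2$ and $u_1+u_2$ are all such quotients. After clearing denominators, the relation between them has degree at most 3 in $\alpha$. So it holds with $\alpha$ replaced by an indeterminate. We obtain two rational functions of degree one whose sum has at most one pole. Their poles must coincide, which makes $1,u_1,u_2$ dependent. This contradiction shows that $R$ is 2-$v$-generated.

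Next, $M^2=W^2t^2+t^3V$ and $\dim W^2=3$. So $M:M^2=V$ and $M(M:M^2)=tV$, whereas $E=M:M=\mathbb Q+tV$. Since $tV=R:tV=E:V$, the ideal $tV$ is divisorial over both $R$ and $E$. Its divisorial closure over either ring is therefore different from $E$. ∎
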